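\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{All local conservation laws and symmetries\\ of the 3-Novikov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local conservation laws and all local symmetries of the 3-component Novikov system, with no bound on the order and with arbitrary dependence on $x$ and $t$. The Hamiltonians of the 3-Novikov hierarchy were known to be local in the negative direction. We show that those in the positive direction have differential polynomial densities once time derivatives are admitted, and that the $n$-th one needs time derivatives of order at least $(n-2)/2$. Two infinite series and three momenta form a basis of the conservation laws. The symmetries they generate, together with one scaling, exhaust the symmetry algebra. We also show that the short wave limit of the system is locally equivalent to the system itself.
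\end{abstract}

\section{Introduction}
The Camassa-Holm (CH) equation
\begin{equation*}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation*}
is a bi-Hamiltonian model of shallow water waves with peaked solitons \cite{CH}. Its sequence of Hamiltonians is infinite in both directions, and those in the negative direction are local \cite{Lenells}. Other integrable equations of this type include the Degasperis-Procesi equation \cite{DHH}, the Novikov equation \cite{Novikov,HW} and the Geng-Xue equation \cite{GX1}.

Geng and Xue \cite{GX2} found a $3\times3$ spectral problem that contains those of all four equations. Li \cite{Li} wrote it in the form
\begin{equation}\label{U}
\varphi_x=U\varphi,\qquad
U=\begin{pmatrix}0&1&0\\1+\lambda u^2&0&v\\ \lambda w&0&0\end{pmatrix},
\end{equation}
and derived from it a hierarchy whose first member is the 3-Novikov system
\begin{equation}\label{3N}
\begin{array}{l}
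u_t+(upr)_x=0,\\
v_t+3vp_xr+v_xpr+u^2p=0,\\
w_t+3wpr_x+w_xpr-u^2r=0,\\
v=p-p_{xx},\qquad w=r-r_{xx}.
\end{array}
\end{equation}
It is also known as the 3-component Degasperis-Procesi system. Li gave its bi-Hamiltonian structure, two series $\Upsilon_n,\Gamma_n$ of conserved quantities, and a reciprocal link to a modified Yajima-Oikawa hierarchy. The negative Hamiltonians $H_{-n}$ are proved in \cite{Li} to be local. The positive Hamiltonians $H_n$, $n\ge3$, are described there as nonlocal, because their expressions contain $(1-\partial_x^2)^{-1}$.

Later work on (\ref{3N}) has dealt with well-posedness and blow-up \cite{LZ,LY}. For its reductions, point symmetries and conservation laws of low order were computed in \cite{BFI,Kardell,ASF}. To our knowledge, no complete list of conservation laws or symmetries of (\ref{3N}) has been given.

In this paper we settle the question of locality for (\ref{3N}).
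\begin{itemize}
\item Every $H_n$, $n\ge1$, has a density that is a polynomial in $u,p,r$ and their $x$- and $t$-derivatives (Theorem \ref{thmH}). In this sense the Hamiltonians are local in both directions.
\item The local symmetries are spanned by an explicit commuting family, a copy of $sl_2$ and one scaling (Theorem \ref{thmS}).
\item The $\Upsilon_n$, the $\Gamma_n$ and three momenta are a basis of the local conservation laws (Theorem \ref{thmC}).
\item For $n\ge3$ the time derivatives cannot be removed from $H_n$. Their order is at least $(n-2)/2$ (Theorem \ref{thmT}).
\end{itemize}

Several of the tools are classical. We diagonalize the Lax pair formally at each pole \cite{DS}, and treat the two characteristic directions separately, as is done for hyperbolic equations \cite{ZS}. The expansion about a trivial solution and the use of resonances follow \cite{ZSch,SW,MN}. To pass from formal expansions to smooth functions we use the Kalman-Hautus test of control theory \cite{Sontag}.

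The paper is organized as follows. Section 2 constructs the conservation laws and the corresponding symmetries. In Section 3 we use the reciprocal transformation to show that a symmetry is determined by its lowest Taylor terms at $p=r=0$. Section 4 finds all possible such terms and proves the classification. Section 5 treats the limit system of \cite{Li}.

\section{Conserved quantities and Hamiltonian structure}

\subsection{Local functions}
Throughout the paper
\begin{equation*}
\theta=(u,p,r),\qquad s=pr,\qquad m=p_xr-pr_x,\qquad q=1+\lambda u^2 .
\end{equation*}
Let $F_1,F_2,F_3$ be the left-hand sides of the first three equations in (\ref{3N}), regarded as a system for $\theta$. This system can be solved for $u_t,p_{xxt},r_{xxt}$. Hence
\begin{equation}\label{coord}
x,\quad t,\quad D_x^i(u,v,w),\quad D_t^j(p,p_x,r,r_x),\qquad i,j\ge0,
\end{equation}
are free coordinates on its infinite prolongation. We write $D_x,D_t$ or subscripts for total derivatives, and from now on $\partial_x,\partial_t$ for explicit ones.

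We work on the domain $u>0$, where the negative Hamiltonians are defined. A \emph{local function} is a $C^\infty$ function of finitely many coordinates (\ref{coord}), defined on this whole domain. Thus densities with further singularities, and the reduction $u=0$, are not covered. If $D_th=D_xh=0$, then $h$ is constant. Indeed, the highest derivatives in the first equation show that $h$ is free of the $D_t^j(p,p_x,r,r_x)$, and those in the second then show that it is free of the $D_x^i(u,v,w)$.

A \emph{conservation law} is a form $\rho\,dx+\sigma\,dt$ with local coefficients and $D_t\rho=D_x\sigma$, taken modulo the trivial forms $D_xh\,dx+D_th\,dt$. The function $\rho$ is its density. A \emph{symmetry} is a triple $S=(\delta u,\delta p,\delta r)$ of local functions that satisfies the linearization of (\ref{3N}).

The system is invariant under $(x,t,\theta)\mapsto(x,\epsilon^{-2}t,\epsilon\theta)$. A function or a form has \emph{degree} $e$ if this map multiplies it by $\epsilon^e$. A symmetry has \emph{weight} $d$ if its components have degree $d+1$. We give $\lambda$ the degree $-2$. The scaling itself yields the symmetry
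\begin{equation*}
Z=\theta+2t\theta_t .
\end{equation*}

\subsection{Conserved quantities}
By \cite{Li}, (\ref{3N}) is the condition $[D_x-U,D_t-V]=0$, where
\begin{equation*}
V=\begin{pmatrix}
\frac1{3\lambda}+pr_x&-s&\frac p\lambda\\[2pt]
p_xr_x-\lambda u^2s&\frac1{3\lambda}-p_xr&\frac{p_x}\lambda-vs\\[2pt]
-\lambda ws-r_x&r&m-\frac2{3\lambda}
\end{pmatrix}.
\end{equation*}
Let $\Psi$ be a vector with one entry equal to $1$. Let $\kappa,\kappa'$ be the entries of $U\Psi,V\Psi$ in that position, and put
\begin{equation*}
\nabla_x=D_x-U+\kappa,\qquad \nabla_t=D_t-V+\kappa'.
\end{equation*}

At $\lambda=\mu^2=\infty$ we take $\Psi=(1,\kappa,\zeta)^T$ and solve $\nabla_x\Psi=0$, that is,
\begin{equation*}
\kappa_x+\kappa^2=q+v\zeta,\qquad \zeta_x+\kappa\zeta=\lambda w .
\end{equation*}
There is a unique solution in descending powers of $\mu$ with $\kappa=\mu u+\cdots$ and $\zeta=\mu w/u+\cdots$. Its coefficients are polynomials in $u^{-1}$ and the $D_x^i(u,v,w)$.

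At $\lambda=0$ we take $\Psi=(a,b,1)^T$, so that $\kappa=\lambda wa$. In \cite{Li} the $x$-equation is solved here too, which brings in $(1-D_x^2)^{-1}$. We solve $\nabla_t\Psi=0$ instead. With $g=V_{31}a+rb+m$, it reads
\begin{equation}\label{ab}
\begin{array}{l}
a=-p+\lambda(a_t-pr_xa+sb+ga),\\
b=-p_x+\lambda(b_t-V_{21}a+p_xrb+vs+gb).
\end{array}
\end{equation}
This recursion requires no integration. It gives $a=\sum_{j\ge0}a_j\lambda^j$ and $b=\sum_{j\ge0}b_j\lambda^j$ with differential polynomial coefficients, for example $a_0=-p$ and $a_1=-p_t-pm$.

\begin{lem}\label{closed}
In both cases $\nabla_x\Psi=\nabla_t\Psi=0$ and $D_t\kappa=D_x\kappa'$.
\end{lem}
\pf The commutator $[\nabla_x,\nabla_t]$ is the scalar $\Delta=D_x\kappa'-D_t\kappa$. In the first case $\Xi=\nabla_t\Psi$ satisfies $\Xi_1=0$ and $\nabla_x\Xi=\Delta\Psi$. Hence
\begin{equation*}
\Delta=-\Xi_2,\qquad (D_x+2\kappa)\Xi_2=v\Xi_3,\qquad (D_x+\kappa)\Xi_3=-\zeta\Xi_2 .
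\end{equation*}
The highest power of $\mu$ shows that $\Xi=0$, and so $\Delta=0$.

In the second case $\Xi=\nabla_x\Psi$ satisfies $\Xi_3=0$ and $\nabla_t\Xi=-\Delta\Psi$. The third entry gives $\Delta=V_{31}\Xi_1+r\Xi_2$. The other two express $\lambda^{-1}\Xi$ linearly through $\Xi$ and $D_t\Xi$, with coefficients regular at $\lambda=0$. The lowest power of $\lambda$ shows that $\Xi=0$, and again $\Delta=0$. \eop

For $n\ge1$, let $\Upsilon_n$ be the coefficient of $\mu^{2-n}$ in $\kappa\,dx+\kappa'dt$ in the first case, and let $\Gamma_n$ be the coefficient of $\lambda^n$ in the second. They are conservation laws of degrees $2-n$ and $2n$. Modulo total derivatives, the first densities are
\begin{equation*}
\Upsilon_1:\ u,\qquad \Upsilon_2:\ \frac{vw}{2u^2},\qquad \Gamma_1:\ -pw,\qquad \Gamma_2:\ -rv_t-wpm .
\end{equation*}
Since $\lambda w/\zeta=\kappa+D_x\ln\zeta$ where $w\neq0$, the $\Upsilon_n$ agree with those of \cite{Li}.

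\begin{lem}\label{nontriv}
All $\Upsilon_n$ and $\Gamma_n$ are nontrivial.
\end{lem}
\pf These forms do not contain $x$ explicitly. If one of them is trivial, with density $D_xh$, then $\partial_xh$ is annihilated by $D_x$ and $D_t$ and is therefore constant. The density then has one and the same value on all the solutions
\begin{equation}\label{flat}
u=u_0,\qquad p=p_0e^{-u_0^2t},\qquad r=r_0e^{u_0^2t}.
\end{equation}
On (\ref{flat}) the equation $\nabla_x\Psi=0$ reduces in both cases to $\kappa(\kappa^2-q)=\lambda vw$, with $vw=p_0r_0$. Up to $O((vw)^2)$ the two series are $\sqrt q+\lambda vw/(2q)$ and $-\lambda vw/q$. Expand the first at $\mu=\infty$ and the second at $\lambda=0$. The density of $\Upsilon_n$ with $n$ odd varies with $u_0$, and each of the other densities varies with $vw$. \eop

\subsection{Hamiltonian structure}
The Hamiltonian pair of \cite{Li} acts on $X=(A,B,C)^T$ by
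\begin{equation*}
{\cal J}X=\begin{pmatrix}\frac12A_x\\ C-C_{xx}\\ B_{xx}-B\end{pmatrix},\qquad
{\cal K}X=\begin{pmatrix}(ue)_x\\ \frac32vh-u^2C+\frac32ve_x+v_xe\\[2pt] u^2B-\frac32wh+\frac32we_x+w_xe\end{pmatrix},
\end{equation*}
where
\begin{equation}\label{he}
h_x=vB-wC,\qquad e_{xxx}-4e_x=2uA_x+3vB_x+v_xB+3wC_x+w_xC .
\end{equation}
The positive Hamiltonians are defined by $H_1=\int pw\,dx$ and ${\cal J}X_{n+1}={\cal K}X_n$, where $X_n$ is the gradient of $H_n$ with respect to $(u,v,w)$. Here the fields are Schwartz functions of $x$, and $h,e,X_n$ are required to decay.

\begin{thm}\label{thmH}
For every $n\ge1$ we have $H_n=-\int wa_{n-1}\,dx$ on Schwartz class solutions of (\ref{3N}), where $a_{n-1}$ is the differential polynomial given by (\ref{ab}).
\end{thm}
\pf By Lemma \ref{closed}, $a_x=b-\lambda wa^2$ and $b_x=qa+v-\lambda wab$. Among Schwartz functions these equations determine the $a_j,b_j$ from $(u,v,w)$, by inversion of $1-D_x^2$. In the same way there is a row $\tilde\Psi=(0,0,1)+O(\lambda)$, with third entry $1$ and Schwartz coefficients otherwise, such that $\tilde\Psi_x+\tilde\Psi U$ is proportional to $\tilde\Psi$.

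The matrix $\Pi=\Psi\tilde\Psi/(\tilde\Psi\Psi)$ satisfies $\Pi_x=[U,\Pi]$ and ${\rm tr}\,\Pi=1$. Varying $\nabla_x\Psi=0$ gives $\delta\int\kappa\,dx=\int{\rm tr}(\Pi\,\delta U)\,dx$. So the gradient of $\int\kappa\,dx$ is
\begin{equation*}
X=(A,B,C)^T=(2\lambda u\Pi_{12},\ \Pi_{32},\ \lambda\Pi_{13})^T .
\end{equation*}
Put $e=\Pi_{12}$ and $h=\frac13-\Pi_{33}$. The equation for $\Pi$ gives
\begin{gather*}
\Pi_{22}-\Pi_{11}=e_x,\qquad \Pi_{23}=D_x\Pi_{13}+ve,\qquad \Pi_{31}=\lambda we-B_x,\\
2\Pi_{21}=2qe+vB+wC-e_{xx}.
\end{gather*}
Its entries $(3,3)$ and $(2,1)$ then become (\ref{he}). Its entries $(2,3)$ and $(3,1)$, together with $A=2\lambda ue$, become ${\cal J}X=\lambda{\cal K}X$. The coefficients of positive powers of $\lambda$ in $h,e,X$ decay. Hence the functionals $-\int wa_{n-1}dx$ obey the recursion for $H_n$, and the first of them is $H_1$. \eop

Next we attach a symmetry to each conservation law. The total derivatives of the $F_i$ complete (\ref{coord}) to a coordinate system on the jet space. So (\ref{3N}) is regular and satisfies no differential identities, that is, it is $\ell$-normal. Its prolongation is contractible. For such systems we have the following theorem of Vinogradov \cite{Vin}, \cite[Ch.~5]{Boch}. Each conservation law can be represented so that, identically on the jet space,
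\begin{equation*}
D_t\rho-D_x\sigma=AF_1+BF_2+CF_3 .
\end{equation*}
On solutions, the generating function $(A,B,C)$ depends only on the conservation law, satisfies the adjoint of the linearized system, and vanishes only if the law is trivial.

\begin{lem}\label{noether}
The formula $S=(\frac12A_x,\,C,\,-B)$ defines a linear map from conservation laws to symmetries. Its kernel is $\R\Upsilon_1$, and it takes degree $e$ to weight $e-2$.
\end{lem}
\pf Put $u=y_x$ and
\begin{equation*}
L=y_xy_t+y_x^2s+rv_t+wpm .
\end{equation*}
Since $(1-D_x^2)(pm)=3vp_xr+v_xs-3wpp_x-w_xp^2$, the Euler-Lagrange expressions of $L$ with respect to $y,p,r$ are $-2F_1,-F_3,F_2$. Their linearization is self-adjoint. Therefore a solution $(A,B,C)$ of the adjoint system gives the solution $(\delta y,\delta p,\delta r)=(\frac12A,C,-B)$ of the linearized one.

If $S=0$, then $A_x=B=C=0$, and the first adjoint equation gives $A_t=0$. So the generating function is a constant multiple of $(1,0,0)$, which belongs to $\Upsilon_1$. The last claim holds because each $F_i$ has degree $3$. \eop

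Denote the image of $\Upsilon_n$ $(n\ge2)$ by $S_{-n}$, and that of $\Gamma_n$ $(n\ge1)$ by $S_{2n-2}$. By Lemmas \ref{nontriv} and \ref{noether}, $S_d$ is a nonzero symmetry of weight $d$ for every
\begin{equation*}
d\in{\cal W}=\{\dots,-4,-3,-2\}\cup\{0,2,4,\dots\}.
\end{equation*}
For example, $-2S_{-2}$ is the first negative flow of \cite{Li}.

There are three more conservation laws. Let
\begin{equation*}
\fs={\rm span}\{1,e^{2x},e^{-2x}\}=\ker(D_x^3-4D_x).
\end{equation*}
For $\xi\in\fs$ consider
\begin{equation*}
T_\xi=\big((\xi u)_x,\ \xi p_x-\tfrac12\xi_xp,\ \xi r_x-\tfrac12\xi_xr\big),\qquad \delta y=\xi y_x .
\end{equation*}
Such symmetries are known for the Novikov and Geng-Xue equations \cite{BFI,Kardell}. Under $T_\xi$ we have $\delta v=\xi v_x+\frac32\xi_xv$, $\delta w=\xi w_x+\frac32\xi_xw$ and $\delta m=\xi m_x$. Hence $\delta L=D_x(\xi L)$. Noether's theorem gives a conservation law $M_\xi$ with density
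\begin{equation*}
\xi u^2-v(\xi r_x-\tfrac12\xi_xr).
\end{equation*}
The terms with $y_t$ cancel in its flux, so it is local. Its image under Lemma \ref{noether} is $T_\xi$. In the same way, the invariance of $L$ under $(0,-p,r)$ gives a conservation law with density $-rv$.

\section{The reciprocal transformation and a uniqueness property}

\subsection{Characteristic coordinates}
The reciprocal transformation $dy=u\,dx-us\,dt$, $d\tau=dt$ of \cite{Li} provides two commuting derivations
\begin{equation*}
D_y=u^{-1}D_x,\qquad D_\tau=D_t+sD_x .
\end{equation*}
Put $\alpha=(\ln u,\,v/u^2,\,w/u^2)^T$ and $\beta=(p,p_x,r,r_x)^T$. Then (\ref{3N}) becomes
\begin{equation}\label{goursat}
D_\tau\alpha=\Lambda\alpha+(-s_x,-p,r)^T,\qquad D_x\beta=\hat P\beta-(0,v,0,w)^T,
\end{equation}
where
\begin{equation*}
\Lambda={\rm diag}\big(0,\ \tfrac12s_x-\tfrac32m,\ \tfrac12s_x+\tfrac32m\big),\qquad
\hat P={\rm diag}(P,P),\qquad P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
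\end{equation*}
The quantities $x,t,\alpha_i=D_y^i\alpha,\beta_j=D_\tau^j\beta$ are related to (\ref{coord}) by a triangular change, so they are coordinates too. By (\ref{goursat}), $D_\tau\alpha_i-\Lambda\alpha_i$ depends only on $\beta_0$ and the $\alpha_k$ with $k<i$. Likewise $D_x\beta_j-\hat P\beta_j$ depends only on $\alpha_0$ and the $\beta_k$ with $k<j$. Hence, if $n\ge0$ and $f$ is free of the $\alpha_i$ with $i>n$, then
\begin{equation}\label{topa}
\frac{\partial D_xf}{\partial\alpha_{n+1}}=u\frac{\partial f}{\partial\alpha_n},\qquad
\frac{\partial D_\tau f}{\partial\alpha_n}=D_\tau\frac{\partial f}{\partial\alpha_n}+\frac{\partial f}{\partial\alpha_n}\Lambda .
\end{equation}
If $f$ is free of the $\beta_j$ with $j>n$, then
\begin{equation}\label{topb}
\frac{\partial D_\tau f}{\partial\beta_{n+1}}=\frac{\partial f}{\partial\beta_n},\qquad
\frac{\partial D_xf}{\partial\beta_n}=D_x\frac{\partial f}{\partial\beta_n}+\frac{\partial f}{\partial\beta_n}\hat P .
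\end{equation}

\subsection{Absence of first integrals}
The next lemma is a form of the Kalman-Hautus test \cite{Sontag}.

\begin{lem}\label{kalman}
Let $\dot z=W(z,c)$ be a polynomial system on $\R^N$ with controls $c$, and let $W(z_0,c_0)=0$. Suppose that no complex linear form $\ell\ne0$ on $\R^N$ and number $\Omega$ satisfy $\dot\ell=\Omega\ell$ along all trajectories of the linearization at $(z_0,c_0)$. If a smooth function $f(\sigma,z)$ satisfies $\partial_\sigma f+W\cdot\nabla f=0$ on an open set of $(\sigma,z,c)$, then $f$ is locally constant there.
\end{lem}
\pf The identity is polynomial in $c$, so it holds for all $c$. Thus $f$ is annihilated by $W_0=\partial_\sigma+W(\cdot,c_0)$, by the fields $W_i=\partial_{c_i}W(\cdot,c_0)$, and by all $({\rm ad}\,W_0)^jW_i$. Write the linearization as $\dot z={\sf A}z+{\sf B}c$. At $z_0$ these brackets are the columns of $(-{\sf A})^j{\sf B}$. They span $\R^N$, because otherwise their annihilator would contain a left eigenvector $\ell$ of ${\sf A}$ with $\ell{\sf B}=0$. Being polynomial, the brackets span $\R^N$ on a dense set. So $\nabla f=0$, and then $\partial_\sigma f=0$. \eop

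\begin{lem}\label{ker}
{\rm(i)} If $D_xf=0$, then $f$ depends only on $t$.

{\rm(ii)} If $D_\tau f=0$ on an open set, then $f$ is locally constant there.

{\rm(iii)} If $D_\tau f=(c_1m+c_2s_x)f$ with constants $c_1\neq0$ and $c_2$, then $f=0$.
\end{lem}
\pf (i) By (\ref{topa}), $f$ is free of the $\alpha_i$. We apply Lemma \ref{kalman} at fixed $t$, with time $x$, state $z=(\beta_0,\dots,\beta_n)$ and controls $(u,v,w)$, at the point $z_0=0$, $c_0=(1,0,0)$. The linearization of (\ref{3N}) at $u=1$, $p=r=0$ has the solutions
\begin{equation*}
\delta p=e^{\pm kx+\nu t},\qquad \delta u=\delta r=0,\qquad \nu(k^2-1)=1 .
\end{equation*}
On them a linear form $\ell$ equals $(\ell_1(\nu)\pm k\ell_2(\nu))\delta p$, where the polynomials $\ell_1,\ell_2$ collect the coefficients of $D_\tau^jp$ and $D_\tau^jp_x$. If $\ell_x=\Omega\ell$, then both values vanish for $k\ne\pm\Omega$. Hence $\ell_1=\ell_2=0$. The coefficients of $D_\tau^jr$ and $D_\tau^jr_x$ vanish for the same reason.

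(ii) By (\ref{topb}), $f$ is free of the $\beta_j$. Put $\tilde v=e^tv$ and $\tilde w=e^{-t}w$. Take as state $x-t$ and the $x$-derivatives of $u,\tilde v,\tilde w$ of orders $0,\dots,n$. Take as controls $e^tp,\ e^tp_x,\ e^{-t}r,\ e^{-t}r_x$. Then $D_\tau$ defines an autonomous polynomial system with time $t$. The solution (\ref{flat}) with $u_0=p_0=r_0=1$, on the line $x=t$, is an equilibrium.

Consider perturbations of this solution proportional to $e^{k(x-t)}$, with $k\ne0,\pm1$. The amplitudes of $(\delta u,\delta\tilde v,\delta\tilde w)$ evolve linearly, with the matrix
\begin{equation*}
G(k)=\frac1{1-k^2}\begin{pmatrix}0&-k&-k\\-2(1-k^2)&-k^2-3k&0\\2(1-k^2)&0&k^2-3k\end{pmatrix}.
\end{equation*}
The variation of $x-t$ has time derivative $\delta s$, so it may be taken to be $-\delta u/k$. On these trajectories a linear form equals
\begin{equation*}
\ell=\big(\ell_1(k)-\ell_0/k\big)\delta u+\ell_2(k)\,\delta\tilde v+\ell_3(k)\,\delta\tilde w,
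\end{equation*}
where the constant $\ell_0$ and the polynomials $\ell_1,\ell_2,\ell_3$ collect its coefficients. If $\dot\ell=\Omega\ell$, this row is either zero or a left eigenvector of $G(k)$ with eigenvalue $\Omega$. But
\begin{equation*}
(1-k^2)^2\det(\Omega-G(k))=\Omega\big[(\Omega(1-k^2)+3k)^2-k^4\big]+4k^3
\end{equation*}
is a nonzero polynomial in $k$ for every $\Omega$. So the row vanishes for all but finitely many $k$, and $\ell=0$. Lemma \ref{kalman} applies.

(iii) Where $f\neq0$, the function $g=(\ln|f|+c_2\ln u)/c_1$ satisfies $D_\tau g=m$. By (\ref{topb}) it is free of the $\beta_j$. Now $D_\tau(vw/u^3)=-D_ym$, so by (ii) $vw/u^3+D_yg$ is locally equal to a constant $c$. Thus $cu-vw/u^2=D_xg$ on an open set. The Euler operator with respect to $v$ gives $w=0$ on that set, which is absurd. \eop

By (i), a conservation law with density $D_xh$ is trivial, since its flux differs from $D_th$ by a function of $t$. In particular $\Gamma_1$ is the law with density $-rv$ found above, and
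\begin{equation*}
S_0=(0,-p,r).
\end{equation*}

\subsection{Uniqueness}
We call the set where $p$, $r$ and all their derivatives vanish the \emph{vacuum}. On it $x,t$ and the $D_x^iu$ remain free.

\begin{prop}\label{rigid}
Let $S$ be a symmetry. If $\delta u$ vanishes on the vacuum and $\delta p,\delta r$ vanish there to second order, then $S=0$.
\end{prop}
\pf The hypothesis implies that the first component of $\delta\alpha$ vanishes on the vacuum, and that its other components and $\delta\beta$ vanish there to second order. The linearization of (\ref{goursat}) is
\begin{align}
D_\tau\delta\alpha+u\,\delta s\,\alpha_1&=\Lambda\,\delta\alpha+\Theta\,\delta\beta,\label{lina}\\
D_x\delta\beta&=\hat P\,\delta\beta-(0,\delta v,0,\delta w)^T.\label{linb}
\end{align}
Here $\Theta$ depends only on $\alpha_0,\beta_0$, and $\delta s=r\,\delta p+p\,\delta r$. The functions $\delta v,\delta w$ are linear in $\delta\alpha$, with coefficients depending on $\alpha_0$.

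Suppose that $(\delta\alpha,\delta\beta)$ depends on some $\beta_j$, and let $n$ be the largest such index. Differentiating (\ref{lina}) with respect to $\beta_{n+1}$ shows that $\delta\alpha$ is free of $\beta_n$. Then (\ref{linb}) and (\ref{topb}) show that $Y=\partial\delta\beta/\partial\beta_n$ satisfies $D_xY=[\hat P,Y]$. By Lemma \ref{ker}(i), $e^{-x\hat P}Ye^{x\hat P}$ depends only on $t$. It vanishes on the vacuum, so $Y=0$, a contradiction.

Now let $n\ge1$ be such that $(\delta\alpha,\delta\beta)$ is free of the $\alpha_i$ with $i>n$. Differentiating (\ref{linb}) with respect to $\alpha_{n+1}$ shows that $\delta\beta$ is free of $\alpha_n$. If $n\ge2$, then (\ref{lina}) and (\ref{topa}) show that $Y=\partial\delta\alpha/\partial\alpha_n$ satisfies $D_\tau Y=[\Lambda,Y]$. By Lemma \ref{ker}(iii) the off-diagonal entries of $Y$ vanish. By Lemma \ref{ker}(ii) the diagonal entries are constant, and they are zero on the vacuum. So $Y=0$, and $n$ can be lowered.

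We may therefore take $n=1$. Then $\delta\beta$ depends only on $x,t,\alpha_0$. Since $D_x\delta p$ and $D_x\delta r$ are among its components, $\delta p$ and $\delta r$ depend only on $x,t$, and hence vanish. The linearization of $F_2$ now gives $2up\,\delta u=0$, so $\delta u=0$. \eop

\section{Classification}

\subsection{The linear part of a symmetry}
Let $\cB$ be the algebra of local functions of $x,t$ and the $D_x^iu$. We expand local functions at the vacuum in Taylor series in the remaining coordinates (\ref{coord}), with coefficients in $\cB$. Up to terms that raise the Taylor order by at least two, $D_x$ and $D_t$ act on these series as the total derivatives of
\begin{equation*}
u_t=0,\qquad v_t=-u^2p,\qquad w_t=u^2r .
\end{equation*}
This system has the solutions
\begin{equation}\label{exp}
p=e^{t/\lambda}\phi,\quad r=e^{-t/\nu}\psi,\qquad \phi_{xx}=(1+\lambda u^2)\phi,\quad \psi_{xx}=(1+\nu u^2)\psi .
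\end{equation}
On (\ref{exp}), a Taylor term that is linear in $p$ and its derivatives becomes $e^{t/\lambda}\chi$, where
\begin{equation*}
\chi=f\phi_x+g\phi,\qquad f,g\in\cB[\lambda,\lambda^{-1}].
\end{equation*}
The term is determined by $\chi$. Indeed, $D_t^jp$ and $D_t^jp_x$ give $\lambda^{-j}\phi$ and $\lambda^{-j}\phi_x$, while the $D_x^iv$ give a triangular system with leading terms proportional to $\lambda\phi,\lambda\phi_x,\lambda^2\phi,\dots$. The same holds for $r$ and for bilinear terms.

Write $\langle h\rangle=e^{-xP}(h,h_x)^T$, and define the matrix $C$ of $\chi$ by $\langle\chi\rangle=C\langle\phi\rangle$. Its entries lie in $\cB[\lambda,\lambda^{-1}]$, and ${\rm tr}\,C=f_x+2g$.

\begin{lem}\label{hom}
Let $\varepsilon=\pm1$ and $(D_x^2-1)(\varepsilon+\lambda\partial_t)\chi=\lambda u^2\chi$. If $\varepsilon=1$, then $\chi=c(\lambda)\phi$ with $c\in\R[\lambda,\lambda^{-1}]$. If $\varepsilon=-1$, then $\chi=0$.
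\end{lem}
\pf The matrices
\begin{equation*}
N(x)=e^{-xP}\begin{pmatrix}0&0\\1&0\end{pmatrix}e^{xP}
=\begin{pmatrix}-\sinh x\cosh x&-\sinh^2x\\ \cosh^2x&\sinh x\cosh x\end{pmatrix}
\end{equation*}
span $sl_2$ as $x$ varies. We have $D_x\langle h\rangle=N\langle h_{xx}-h\rangle$, so the equation becomes
\begin{equation*}
(\varepsilon+\lambda\partial_t)(C_x+\lambda u^2CN)=\lambda u^2NC .
\end{equation*}
We shall use the fact that $u^2k(x,t)\in D_x\cB$ only if $k=0$, as the Euler operator shows.

Let $\lambda^kC_k$ be the lowest term of $C$. The coefficient of $\lambda^k$ gives $C_k=C_k(t)$. The next one gives $\varepsilon D_xC_{k+1}=u^2(NC_k-\varepsilon C_kN)$, so both sides vanish. If $\varepsilon=-1$, then $C_k$ anticommutes with $sl_2$ and is zero.

If $\varepsilon=1$, then $C_k=c_k(t)I$ and $C_{k+1}=C_{k+1}(t)$. The coefficient of $\lambda^{k+2}$ is
\begin{equation*}
D_xC_{k+2}=u^2\big([N,C_{k+1}]-c_k'N\big).
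\end{equation*}
Hence ${\rm ad}\,C_{k+1}$ acts on $sl_2$ as the scalar $-c_k'$. This map has trace zero, so $c_k$ is constant. We subtract the solution $c_k\lambda^kI$ and repeat. The process ends because $C$ is a Laurent polynomial. \eop

Write the Taylor series of a symmetry as
\begin{equation*}
\delta u=R_0+R_1+\cdots,\qquad \delta p=G_0+G_1+\cdots,\qquad \delta r=\tilde G_0+\tilde G_1+\cdots .
\end{equation*}

\begin{prop}\label{data}
For every symmetry $G_0=\tilde G_0=0$, and on (\ref{exp})
\begin{equation*}
G_1=e^{t/\lambda}\big(f\phi_x+(\gamma-\tfrac12f_x+tc)\phi\big).
\end{equation*}
Here $\gamma,c\in\R[\lambda,\lambda^{-1}]$, the function $f\in\cB[\lambda,\lambda^{-1}]$ is free of $t$, and
\begin{equation}\label{f}
-\tfrac12(D_x^3-4D_x)f+2\lambda uD_x(uf)+\lambda^2u^2c=2\lambda uR_0 .
\end{equation}
The linear map $S\mapsto(f,\gamma,c)$ is injective.
\end{prop}
\pf At order zero the linearized system gives $\partial_tR_0=0$ and $(D_x^2-1)\partial_tG_0=u^2G_0$. Every $\partial_t^jG_0$ satisfies the latter equation. If $\partial_t^{j+1}G_0$ depends on $u$ or its derivatives, then $\partial_t^jG_0$ has differential order exactly two higher. So some $\partial_t^jG_0$ depends only on $x,t$, and the equation forces it to vanish. Going back in $j$, the equation gives $G_0=0$. Similarly $\tilde G_0=0$.

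At order one we have $(D_x^2-1)D_tG_1=u^2G_1+2uR_0p$. The part of $G_1$ linear in $r$ vanishes by Lemma \ref{hom} with $\varepsilon=-1$. The part linear in $p$ satisfies
\begin{equation*}
(D_x^2-1)(1+\lambda\partial_t)\chi=\lambda u^2\chi+2\lambda uR_0\phi .
\end{equation*}
Since $\partial_tR_0=0$, Lemma \ref{hom} gives $\partial_t\chi=c\phi$. Thus $\chi=f\phi_x+(g+tc)\phi$ with $f,g$ free of $t$. The coefficients of $\phi_x$ and $\phi$ in the equation are
\begin{equation*}
f_{xx}+2g_x=0,\qquad g_{xx}+2qf_x+q_xf+\lambda^2u^2c=2\lambda uR_0 .
\end{equation*}
These give $g=\gamma-\frac12f_x$ and (\ref{f}).

Suppose now that $(f,\gamma,c)=0$. Then $G_1=0$, and $R_0=0$ by (\ref{f}). Lemma \ref{hom} with $t$ reversed gives $\tilde G_1=e^{-t/\nu}\tilde c(\nu)\psi$ with $\tilde c\in\R[\nu,\nu^{-1}]$. At order two the linearization of $F_1$ reads
\begin{equation*}
D_tR_2+D_x(up\tilde G_1)=0 .
\end{equation*}
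Let $h\in\cB[\lambda^{\pm1},\nu^{\pm1}]$ be the coefficient of $e^{t/\lambda-t/\nu}\phi_x\psi$ in $R_2$. Then
\begin{equation*}
(\partial_t+\lambda^{-1}-\nu^{-1})h=-u\,\tilde c(\nu).
\end{equation*}
The function $\partial_th$ solves the homogeneous equation, and its lowest power of $\lambda$ shows that it is zero. Putting $\lambda=\nu$ now gives $\tilde c=0$. Hence $S=0$ by Proposition \ref{rigid}. \eop

We call $(f,\gamma,c)$ the \emph{data} of $S$. Write $f=\sum f_j\lambda^j$ and $c=\sum c_j\lambda^j$. The \emph{height} of $S$ is the largest $n$ with $(f_n,c_{n-1})\ne0$, or $-\infty$ if there is none.

\begin{lem}\label{shape}
We have $f_j=c_{j-1}=0$ for $j<0$, and $f_0\in\fs$. If $S$ has height $n\ge1$, then $c_{n-1}=0$ and $f_n$ is a nonzero constant multiple of $1/u$.
\end{lem}
\pf For $j\ne1$ the coefficient of $\lambda^j$ in (\ref{f}) is
\begin{equation}\label{fj}
\tfrac12(D_x^3-4D_x)f_j=2uD_x(uf_{j-1})+u^2c_{j-2}.
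\end{equation}
Let $k$ be the smallest index with $(f_k,c_{k-1})\ne0$. If $k\le0$, then (\ref{fj}) with $j=k$ gives $f_k=\xi\in\fs$.

If $k<0$, take $j=k+1$ and multiply by any $\eta\in\fs$. The left side becomes a total derivative. Modulo total derivatives the right side becomes $u^2(\eta\xi_x-\eta_x\xi+c_{k-1}\eta)$. Hence $\xi\eta_x-\xi_x\eta=c_{k-1}\eta$ for all $\eta\in\fs$. With this bracket $\fs$ is isomorphic to $sl_2$. Taking the trace gives $c_{k-1}=0$, and then $\xi=0$, a contradiction.

Finally, $j=n+1\ge2$ gives $2D_x(uf_n)=-c_{n-1}u$. As $u\notin D_x\cB$, both sides vanish. \eop

\subsection{Symmetries and conservation laws}
We use the bracket $[S,S']=E_S(S')-E_{S'}(S)$, where $E_S$ is the evolutionary derivation defined by $S$.

\begin{thm}\label{thmS}
The local symmetries of (\ref{3N}) have the basis
\begin{equation*}
S_d\ \ (d\in{\cal W}),\qquad T_1,\quad T_{e^{2x}},\quad T_{e^{-2x}},\qquad Z .
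\end{equation*}
The $T_\xi$ form a Lie algebra isomorphic to $sl_2$, and
\begin{equation*}
[S_d,S_{d'}]=[T_\xi,S_d]=[Z,T_\xi]=0,\qquad [Z,S_d]=dS_d .
\end{equation*}
\end{thm}
\pf The data of $S_0$, $T_\xi$ and $Z$ are $(0,-1,0)$, $(\xi,0,0)$ and $(0,1,2\lambda^{-1})$.

Let $d\in{\cal W}$, $d\ne0$. The data of $S_d$ are nonzero by Proposition \ref{data}. By homogeneity $f_j$ has degree $d+2j$, so $f_0=0$. Also $\gamma$ and $\lambda c$ are multiples of $\lambda^{-d/2}$, and they vanish if $d$ is odd. In particular $c_{-1}=0$. By Lemma \ref{shape}, either $f=c=0$, or the height $n$ is positive and $d+2n=-1$. We conclude the following.
\begin{itemize}
\item If $d$ is even, the data of $S_d$ are a nonzero multiple of $(0,\lambda^{-d/2},0)$.
\item If $d=-2n-1$ with $n\ge1$, then $S_d$ has $\gamma=c=0$ and height $n$.
\end{itemize}
Hence the listed symmetries have linearly independent data.

Let $S$ be any symmetry. If its height is $n\ge1$, then by Lemma \ref{shape} we can lower the height by subtracting a multiple of $S_{-2n-1}$. After finitely many steps $f=\xi\in\fs$ and $c=c_{-1}\lambda^{-1}$. Subtracting $T_\xi$ and a multiple of $Z$ makes $f=c=0$. All even integers belong to ${\cal W}$, so subtracting a combination of the $S_d$ with $d$ even makes $\gamma=0$. The remaining symmetry is zero by Proposition \ref{data}.

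The brackets with $Z$ express homogeneity, and the $T_\xi$ come from the action of the vector fields $\xi\partial_x$. For the other brackets, take two symmetries with $c=c'=0$, and let $C,C'$ be the matrices of their linear parts. The matrix of their bracket is
\begin{equation*}
E_S(C')-E_{S'}(C)+[C',C],
\end{equation*}
where $E_S$ acts on $\cB$ through $\delta u=R_0$. If $S=S_d$ with $d$ even, then $C=\gamma I$ and $R_0=0$, so the bracket vanishes. In general this matrix is traceless, because ${\rm tr}\,C=2\gamma$ and ${\rm tr}\,C'=2\gamma'$ are constant. If $d,d'$ are odd, then $[S_d,S_{d'}]$ is a multiple of $S_{d+d'}$, whose matrix has nonzero trace. So this bracket vanishes too. Finally, $sl_2$ acts on the line $\R S_d$ for odd $d$, and therefore acts trivially. \eop

\begin{thm}\label{thmC}
The local conservation laws of (\ref{3N}) have the basis
\begin{equation*}
\Upsilon_n\ \ (n\ge1),\qquad \Gamma_n\ \ (n\ge1),\qquad M_1,\quad M_{e^{2x}},\quad M_{e^{-2x}} .
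\end{equation*}
\end{thm}
\pf The map of Lemma \ref{noether} has kernel $\R\Upsilon_1$, and $\Upsilon_1\neq0$. It takes the other listed laws to the basis elements of Theorem \ref{thmS} other than $Z$. It remains to show that $Z$ is not in its image. The first component of any symmetry in the image is a total $x$-derivative. The first component of $Z$ is $u-D_x(2tus)$, which is not one, because $\Upsilon_1$ is nontrivial. \eop

\subsection{Time derivatives in the positive direction}
The \emph{$t$-order} of a local function is the least $l\ge0$ such that it is free of the $D_t^j(p,p_x,r,r_x)$ with $j>l$. Functions of $t$-order zero depend only on $x,t$ and the $x$-derivatives of $u,p,r$. They are the densities that are local in the sense of \cite{Li}.

\begin{thm}\label{thmT}
Suppose that $\Gamma_n$, $n\ge3$, occurs in the expansion of a conservation law in the basis of Theorem \ref{thmC}. Then every density of this law has $t$-order at least $(n-2)/2$. Consequently, the laws with a density of $t$-order zero are exactly the linear combinations of the $\Upsilon_k$, the $M_\xi$, $\Gamma_1$ and $\Gamma_2$.
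\end{thm}
\pf The laws in the last sentence have densities of $t$-order zero. For $\Gamma_2$ this follows by eliminating $v_t$ from $-rv_t-wpm$. So it suffices to consider $\rho=\sum_{j=3}^nc_jwa_{j-1}$ with $c_n\ne0$, and an equivalent density $\rho'=\rho+D_xh$ of $t$-order $l$.

Given a local function, take the part of its Taylor series that is bilinear in $p$ and $r$. Evaluate it at
\begin{equation*}
u\equiv1,\qquad p=e^{k_1x+t/(k_1^2-1)},\qquad r=e^{k_2x-t/(k_2^2-1)},
\end{equation*}
and divide by $pr$. The result, which we mark by a hat, is a polynomial in $k_i$ and $(k_i^2-1)^{-1}$ with coefficients depending on $x,t$. The poles of $\hat\rho'$ have order at most $l$ in each variable. By (\ref{ab}) the linear part of $a_{j-1}$ is $-D_t^{j-1}p$. Hence
\begin{equation*}
\hat\rho=(k_2^2-1)\sum_{j=3}^nc_j(k_1^2-1)^{1-j},\qquad \hat\rho'=\hat\rho+(\partial_x+k_1+k_2)\hat h .
\end{equation*}
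In particular $\partial_x\hat\rho'=(\partial_x+k_1+k_2)\partial_x\hat h$.

The operator $\partial_x+k_1+k_2$ does not lower the order of a pole at $k_1=1$. Indeed, the leading coefficient of the pole is rational in $k_2$, and its behaviour as $k_2\to\infty$ shows that $\partial_x+1+k_2$ cannot annihilate it. The same holds at $k_2=-1$. So $\partial_x\hat h$ has poles of order at most $l$ on these two lines.

On the line $k_2=-k_1$ we have $\hat\rho=\hat\rho'-\partial_x\hat h$. At $k_1=1$ the left side has a pole of order $n-2$, and the right side has one of order at most $2l$. \eop

Theorems \ref{thmH} and \ref{thmT} give the nonlocality noted in \cite{Li} a precise form. For $n\ge3$, the functional $H_n$ has a polynomial density in the derivatives with respect to $x$ and $t$, and no equivalent density involves $x$-derivatives alone.

\section{A limit system}
The short wave limit of (\ref{3N}) in \cite{Li} consists of the same three evolution equations, with $v=-p_{xx}$ and $w=-r_{xx}$. The substitution $X=\tanh x$ is a standard way to remove the constant term from spectral problems of CH type \cite{BSS,HLS}. Here it also transforms the time evolution.

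\begin{prop}
The change of variables
\begin{equation*}
X=\tanh x,\qquad \bar u=u\cosh^2x,\qquad \bar p=\frac p{\cosh x},\qquad \bar r=\frac r{\cosh x}
\end{equation*}
maps (\ref{3N}) onto its short wave limit on the strip $|X|<1$.
\end{prop}
\pf Differentiation gives $-\bar p_{XX}=v\cosh^3x$ and $-\bar r_{XX}=w\cosh^3x$. Thus $u$ transforms as a density of weight $1$, and $v,w,u^2p,u^2r$ as densities of weight $\frac32$. The vector field $s\partial_x$ and the function $m$ are unchanged. The evolution equations can be written as
\begin{gather*}
u_t+(su)_x=0,\\
v_t+sv_x+\tfrac32s_xv+\tfrac32mv+u^2p=0,\\
w_t+sw_x+\tfrac32s_xw-\tfrac32mw-u^2r=0 .
\end{gather*}
They involve only Lie derivatives along $s\partial_x$ and products of densities, so they keep their form. \eop

This point transformation is a bijection on local functions. Therefore Theorems \ref{thmS}, \ref{thmC} and \ref{thmT} also describe all local symmetries and conservation laws of the limit system on the strip, with $\fs$ replaced by ${\rm span}\{1,X,X^2\}$.

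\end{document}
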